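\documentclass[letter,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cs}{\mathcal{C}^s}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Monge solutions and uniqueness for generic costs in multi-marginal optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a generic cost of class $C^s$ with $s<2$, we show that the multi-marginal optimal transport problem has a unique solution, of Monge type, for all marginals at once, provided the first is absolutely continuous. This holds for any number of marginals, on manifolds of any dimension and topology. The exponent is sharp: in $C^2$ the same conclusion is generic if and only if the first manifold has larger dimension than each of the others. We also give a differential condition which is generic among smooth costs under a stronger gap in dimensions. Finally, we prove the strictly correlated electrons ansatz, for all densities and particle numbers, for generic $C^{1,\alpha}$ perturbations of the Coulomb interaction.
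\end{abstract}

\section{Introduction}

The aim of this paper is to decide when a typical cost function leads to unique Monge solutions in multi-marginal optimal transport. We answer this question completely for costs with at most two derivatives, and partly for smoother ones.

Let $M_1,\dots,M_m$, $m\ge2$, be compact smooth manifolds, with or without boundary, of dimensions $n_1,\dots,n_m\geq 1$. Let $c$ be continuous on $M=M_1\times\dots\times M_m$. Given probability measures $\mu_i$ on $M_i$, one minimizes
\begin{equation}\label{MK}
\int_M c(x_1,\dots,x_m)\,d\gamma
\end{equation}
over all \emph{plans} $\gamma$, that is, probability measures on $M$ with marginals $\mu_1,\dots,\mu_m$. A minimizer carried by the graph of a map $M_1\to M_2\times\dots\times M_m$ is a \emph{Monge solution}. The basic structural questions are whether the minimizer is unique and whether it has this form.

Kim and Pass \cite{KP} proved that both answers are positive, for absolutely continuous $\mu_1$, when $c$ is \emph{twisted on splitting sets}. Their condition covers the results of Gangbo and \'Swi\c{e}ch \cite{GS} and Pass \cite{P1}; for later developments see \cite{MP,PV}. It is, however, very restrictive \cite{Psurvey}. It requires in particular that $x_2\mapsto D_{x_1}c$ be injective when the other variables are fixed, and this is impossible for a $C^1$ cost if $M_2$ is closed and $n_2\ge n_1$. On two closed manifolds of equal dimension, McCann and Rifford \cite{MR} showed that Monge solutions do fail, for suitable densities, on an open dense set of $C^2$ costs. For $m\geq3$ they also fail for the Coulomb cost \cite{OAI}. Positive results about typical costs have concerned uniqueness. Two-marginal plans are generically unique when the marginals are fixed in advance \cite{Lev,MR}, and costs giving uniqueness for all densities are dense in $C^0$ \cite{MoR}.

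We prove that the conclusion of the Kim--Pass theorem nevertheless holds for a generic cost of class $C^s$, simultaneously for all marginals with $\mu_1$ absolutely continuous, whenever
\begin{equation}\label{exponent}
0\le s<\frac{2n_1}{n},\qquad\text{where } n:=\min\Big\{n_1,\ \max_{j\geq2}n_j\Big\}
\end{equation}
(Theorem \ref{main}). The number of marginals plays no role. The range \eqref{exponent} always contains $[0,2)$, so neither topology nor the competition between three or more marginals obstructs Monge solutions below $C^2$. In fact a single function $\varphi$ of class $C^{1,\alpha}$ has the property that $c_0+t\varphi$ gives unique Monge solutions for every semi-concave $c_0$ and every $t\ne0$. As far as we know, these are the first $C^1$ costs on closed manifolds of equal dimension that give Monge solutions for all densities, even for $m=2$.

If $n_1\le\max_{j\ge2}n_j$, the range \eqref{exponent} is optimal (Proposition \ref{fail}). If $n_1>\max_{j\ge2}n_j$, it includes $s=2$. Thus one extra dimension in $M_1$ is necessary and sufficient for generic $C^2$ costs, although the target $M_2\times\dots\times M_m$ may have far larger dimension than $M_1$. For $C^\infty$ costs and absolutely continuous marginals, we obtain the generic conclusion once $n_1$ is of order $\sqrt m\,\max_{j\ge2}n_j$ (Theorem \ref{smooth}). The method also works within the class of symmetric pair interactions. It shows that the ansatz of Seidl \cite{Seidl,SGS} from density functional theory becomes true, for every density and every number of electrons, after a generic and arbitrarily small $C^{1,\alpha}$ change of the Coulomb interaction (Theorem \ref{coulomb}).

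The proof combines two classical ideas. The first is that a random linear tilt makes a minimizer unique, as in the work of Harsanyi \cite{Har} and Ma\~n\'e \cite{Mane}. Here the tilt has to work against all dual potentials at once, so we choose it independently, with amplitude $r^s$, on each of $r^{-n_1}$ small cubes. The second is the comparison of metric entropies used by Vitushkin and Kolmogorov for superpositions of functions \cite{Vit,KT}. By semi-concavity, the effect of the potentials is described to accuracy $r^s$ by about $r^{-sn/2}$ bits. Under \eqref{exponent}, these are too few to respond to the tilts.

We leave two questions open. We do not know whether $n_1>\max_{j\ge2}n_j$ suffices for generic $C^\infty$ costs with arbitrary $m$. Nor do we decide whether uniqueness alone is generic in $C^2$ when the dimensions are equal.

Section 2 fixes notation and recalls the results we use, and Section 3 proves the main theorem. Section 4 gives differential conditions for the failure and for the validity of Monge solutions. Section 5 treats the Coulomb interaction.

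\section{Preliminaries}

Null sets and absolute continuity refer to Lebesgue measure in local coordinates. A set is \emph{residual} if it contains a countable intersection of open dense sets, and a property is \emph{generic} if it holds on a residual set.

\begin{defn}
A continuous cost $c$ has the \emph{Monge property} if, for all marginals $\mu_1,\dots,\mu_m$ with $\mu_1$ absolutely continuous, \eqref{MK} has exactly one minimizer and this minimizer is a Monge solution.
\end{defn}

\begin{defn}
For $0\le s<\infty$, the Banach space $\Cs$ is the closure of $C^\infty(M)$ in the H\"older norm of order $s$.
\end{defn}

For integer $s$ this is the usual space $C^s(M)$. In general it contains $C^{s'}(M)$ for every $s'>s$.

A \emph{cube} in a $k$-dimensional manifold is a smoothly embedded copy of $[0,1]^k$, which we identify with $[0,1]^k$. Each $M_i$ is covered by finitely many cubes, and its interior is a countable union of cubes. For a cube $K$, a compact metric space $Y$ and $\Lambda>0$, let $\mathcal S_\Lambda(K\times Y)$ be the set of continuous $f:K\times Y\to[-\Lambda,\Lambda]$ such that, for every $y$,
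\[
f(\cdot,y)\text{ is $\Lambda$-Lipschitz}\quad\text{and}\quad f(\cdot,y)-\Lambda|\cdot|^2\text{ is concave}.
\]
If $Y$ is a point we write $\mathcal S_\Lambda(K)$. A semi-concave cost belongs to some $\mathcal S_\Lambda(K\times M_2\times\dots\times M_m)$ for each cube $K$ in the interior of $M_1$.

\begin{prop}\label{dual}
Let $c$ be continuous and fix the marginals. There are continuous $u_i:M_i\to\R$ with $\sum_iu_i(x_i)\le c(x)$ on $M$ and with equality on the support of every optimal plan. If $c\in C^2$, they can be chosen so that $u_i\in\mathcal S_\Lambda(K)$ on each cube $K\subset M_i$, with $\Lambda$ depending on $K$.

Suppose that $\mu_1$ is absolutely continuous and that, for almost every $x_1$, the function
\begin{equation}\label{fibre}
(x_2,\dots,x_m)\mapsto c(x_1,\dots,x_m)-\sum_{j\geq2}u_j(x_j)
\end{equation}
has only one minimizer. Then the optimal plan is unique and is a Monge solution.
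\end{prop}

\begin{proof}
By duality \cite{K}, in the form used in \cite{GS,KP}, there are potentials with the stated inequality and equality which also satisfy
\[
u_i(x_i)=\inf_{(x_j)_{j\ne i}}\Big\{c(x)-\sum_{j\ne i}u_j(x_j)\Big\}.
\]
They inherit the modulus of continuity and the semi-concavity of $c$. If $x$ lies in the support of an optimal plan, then $(x_2,\dots,x_m)$ minimizes \eqref{fibre}. The minimizer $T(x_1)$ is continuous on the Borel set where it is unique, so every optimal plan equals $(\mathrm{id},T)_\#\mu_1$.
\end{proof}

\begin{defn}
A set of continuous functions has \emph{entropy exponent} $\kappa$, with constant $A$, if for every $\tau\in(0,1)$ it is covered by at most $\exp(A\tau^{-\kappa})$ sets of diameter at most $\tau$ in the uniform norm.
\end{defn}

We use two classical estimates. By Bronshtein's theorem \cite{Br}, a uniformly bounded and uniformly Lipschitz family of convex functions on $[0,1]^k$ has entropy exponent $k/2$. Hence so does $\mathcal S_\Lambda([0,1]^k)$. By \cite{KT}, a ball in $C^l(M)$ has entropy exponent $(\dim M)/l$. Note also that an entropy exponent $\kappa$ is preserved under finite sums of sets, and that it can be checked separately on each member of a finite cover of the domain.

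\section{Monge solutions and uniqueness for generic costs}

Our main result is the following.

\begin{thm}\label{main}
Let $s$ satisfy \eqref{exponent}. There is a residual set $\mathcal R\subset\Cs$ such that $c_0+t\varphi$ has the Monge property for every $\varphi\in\mathcal R$, every $t\neq0$ and every $c_0\in C^\infty(M)$. If $s<2$, then $c_0$ may be any continuous semi-concave cost. In particular, a generic cost in $\Cs$ has the Monge property.
\end{thm}

The proof rests on a lemma about parametrized minimization problems, which we will use again in Section 5. Let $K=[0,1]^k$, let $Y$ be a compact metric space, and let $G:Y\to[-1,1]^d$ be continuous. For $f\in C(K\times Y)$, $\varepsilon>0$ and $\delta\ge0$, define the \emph{tie set} $F_{\varepsilon,\delta}(f)$ as the compact set of those $x\in K$ for which there are $y,y'\in Y$ with
\[
f(x,y),\,f(x,y')\le\min_Yf(x,\cdot)+\delta\qquad\text{and}\qquad |G(y)-G(y')|_\infty\ge\varepsilon .
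\]
Directly from the definition,
\begin{equation}\label{stable}
F_{\varepsilon,\delta/2}(f')\subset F_{\varepsilon,\delta}(f)\qquad\text{if }\|f-f'\|_\infty\le\delta/4.
\end{equation}
For $z\in\R^d$, put
\[
b_f(x,z):=\min_{y\in Y}\{f(x,y)+z\cdot G(y)\}.
\]
We say that a family $\mathcal F\subset C(K\times Y)$ has \emph{order} $\kappa$ if the sets $\{b_f(\cdot,z):f\in\mathcal F\}$, for $z\in[0,1]^d$, have entropy exponent $\kappa$ with a common constant. There are two ways to obtain such families.
\begin{enumerate}
\item[(a)] The family $\mathcal S_\Lambda(K\times Y)$ has order $k/2$, whatever $Y$ is, because $b_f(\cdot,z)\in\mathcal S_{\Lambda+d}(K)$.
\item[(b)] A family with entropy exponent $\kappa$ has order $\kappa$, because $f\mapsto b_f(\cdot,z)$ is $1$-Lipschitz.
\end{enumerate}

\begin{lem}\label{tilt}
Let $\mathcal F$ have order $\kappa$ and let $0<\varepsilon<1$. There are positive constants $h_0,B,C_0,C_1,\dots$ with the following property. If $1/r$ is a positive integer, $0<h\le h_0$ and $h^\kappa> Br^k$, then there is a smooth $\Phi:K\to\R^d$, supported in the interior of $K$, such that $\|D^j\Phi\|_\infty\le C_jhr^{-j}$ for all $j\geq0$ and
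\[
\big|F_{\varepsilon,\,\varepsilon h/4}\big(f+\Phi(x)\cdot G(y)\big)\big|\le\varepsilon\qquad\text{for every }f\in\mathcal F .
\]
\end{lem}

\begin{proof}
Fix an integer $L\ge28d/\varepsilon^2$, and set $h_0=1/(L+1)$ and $\Omega=\{1,\dots,L\}^d$. For $\omega\in\Omega$ define
\[
\Delta_f(x,\omega):=\frac1h\sum_{l=1}^d\big[2b_f(x,h\omega)-b_f(x,h\omega+he_l)-b_f(x,h\omega-he_l)\big].
\]
The function $b_f(x,\cdot)$ is concave and is $1$-Lipschitz in each coordinate, so each bracket lies in $[0,2h]$. If we sum the $l$-th bracket over $\omega_l=1,\dots,L$, it telescopes to a difference of two increments of $b_f$, and the sum is again at most $2h$. Therefore
\begin{equation}\label{average}
0\le\Delta_f\le2d,\qquad \frac1{|\Omega|}\sum_{\omega\in\Omega}\Delta_f(x,\omega)\le\frac{2d}L .
\end{equation}

The quantity $\Delta_f$ detects ties. Let $\delta=\varepsilon h/4$, and suppose that $x\in F_{\varepsilon,\delta}(f+h\omega\cdot G)$. Choose $y,y'$ as in the definition, and $l$ such that $G_l(y)-G_l(y')\ge\varepsilon$, exchanging $y$ and $y'$ if necessary. Using $y'$ and $y$ as competitors gives
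\begin{align*}
b_f(x,h\omega+he_l)&\le b_f(x,h\omega)+\delta+hG_l(y'),\\
b_f(x,h\omega-he_l)&\le b_f(x,h\omega)+\delta-hG_l(y).
\end{align*}
Adding these, we find
\begin{equation}\label{detect}
\Delta_f(x,\omega)\ge\varepsilon-2\delta/h=\varepsilon/2 .
\end{equation}

Now cut $K$ into $r^{-k}$ cubes $Q=x_Q+[0,r]^k$. Choose $\omega_Q\in\Omega$ independently and uniformly, and set
\[
X_f:=\sum_Q\int_Q\Delta_f(x,\omega_Q)\,dx .
\]
For fixed $f$, this is a sum of $r^{-k}$ independent variables with values in $[0,2dr^k]$. Its mean is at most $2d/L$ by \eqref{average}. Hoeffding's inequality \cite{Hoe} gives
\begin{equation}\label{hoeffding}
\mathbb P\Big(X_f\ge\frac{3d}L\Big)\le\exp\Big(-\frac{r^{-k}}{2L^2}\Big).
\end{equation}

To treat all $f$ at once, apply the definition of order, with $\tau=h/L$, at each of the points $z\in h\{0,\dots,L+1\}^d\subset[0,1]^d$. This divides $\mathcal F$ into at most
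\[
\exp\big(A(L+2)^d(L/h)^\kappa\big)
\]
classes, such that $\|b_f(\cdot,z)-b_{f'}(\cdot,z)\|_\infty\le h/L$ at all these points whenever $f$ and $f'$ belong to the same class. For such $f,f'$ we have $|X_f-X_{f'}|\le4d/L$. Pick one element of each class, and let $B=2A(L+2)^dL^{\kappa+2}$. Since $h^\kappa>Br^k$, the number of classes times the bound in \eqref{hoeffding} is less than $1$. Hence there is a choice of $(\omega_Q)$ for which
\begin{equation}\label{allf}
X_f\le 7d/L\qquad\text{for every }f\in\mathcal F.
\end{equation}

Finally, fix $\psi\in C_c^\infty((0,1)^k)$ equal to $1$ on a set of measure at least $1-\varepsilon/2$, and define
\[
\Phi(x)=h\,\omega_Q\,\psi\big((x-x_Q)/r\big)\qquad\text{for }x\in Q.
\]
The bounds on the derivatives of $\Phi$ are immediate. Outside a subset of $K$ of measure at most $\varepsilon/2$, we have $\Phi=h\omega_Q$ on each $Q$. By \eqref{detect} and \eqref{allf}, the points of $F_{\varepsilon,\delta}(f+\Phi\cdot G)$ where this equality holds have total measure at most $14d/(\varepsilon L)\le\varepsilon/2$.
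\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $Y=M_2\times\dots\times M_m$, and let $G:Y\to[-1,1]^d$ be smooth and injective. Write the interior of $M_1$ as a countable union of cubes $K$. For each such $K$ and each $\Lambda\in\mathbb N$, we define a family $\mathcal F_{K,\Lambda}\subset C(K\times Y)$.

If $s<2$, let $\mathcal F_{K,\Lambda}=\mathcal S_\Lambda(K\times Y)$ and $\kappa=n_1/2$.

If $s\ge2$, then \eqref{exponent} forces $n=\max_{j\ge2}n_j$, and we put $\kappa=n/2$. Fix a finite cover of each $M_j$, $j\geq 2$, by cubes. Let $\mathcal F_{K,\Lambda}$ consist of the functions $c_0-\sum_{j\geq2}u_j$, where $\|c_0\|_{C^{l}(M)}\le\Lambda$ with $l=2\dim M$, and where $u_j$ belongs to $\mathcal S_\Lambda$ on each cube of the cover of $M_j$. By Section 2, this family has entropy exponent $\kappa$.

In both cases $s\kappa<n_1$. Moreover, by (a) and (b) respectively, $\mathcal F_{K,\Lambda}+\varphi_0$ has order $\kappa$ for every smooth $\varphi_0$.

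For $\varepsilon\in\{1/2,1/3,\dots\}$, let $\mathcal O_{K,\Lambda,\varepsilon}$ be the set of $\varphi\in\Cs$ for which there is $\delta>0$ such that
\[
|F_{\varepsilon,\delta}(f+\varphi)|\le\varepsilon\qquad\text{for all }f\in\mathcal F_{K,\Lambda}.
\]
This set is open by \eqref{stable}. To see that it is dense, let $\varphi_0$ be smooth, and apply Lemma \ref{tilt} to $\mathcal F_{K,\Lambda}+\varphi_0$ with $h=\eta r^s$, where $0<\eta\le h_0$. Since $s\kappa<n_1$, the condition $h^\kappa>Br^{n_1}$ holds for small $r$. Extending $\Phi$ by zero, we obtain $\varphi_0+\Phi\cdot G\in\mathcal O_{K,\Lambda,\varepsilon}$. Interpolating between the bounds on the derivatives of $\Phi$ gives
\[
\|\Phi\cdot G\|_{C^s(M)}\le Chr^{-s}=C\eta,
\]
with $C$ independent of $r$ and $\eta$. As $\eta$ is arbitrarily small and smooth functions are dense in $\Cs$, density follows.

Let $\mathcal R_0$ be the intersection of these countably many sets. Take $\varphi\in\mathcal R_0$ and $f\in\mathcal F_{K,\Lambda}$. For $\varepsilon'\le\varepsilon$ and any $\delta\geq0$ we have $F_{\varepsilon,0}\subset F_{\varepsilon',\delta}$. Letting $\varepsilon'\to0$ shows that $F_{\varepsilon,0}(f+\varphi)$ is null for every $\varepsilon$. Since $G$ is injective, $(f+\varphi)(x_1,\cdot)$ has only one minimizer for almost every $x_1\in K$.

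Now let $c_0$ be as in the theorem, let $\mu_1$ be absolutely continuous, and let the other marginals be arbitrary. Let $u_i$ be the potentials of Proposition \ref{dual} for the cost $c_0+\varphi$. For each $K$, the function $f=c_0-\sum_{j\ge2}u_j$ belongs to $\mathcal F_{K,\Lambda}$ for large $\Lambda$. When $s<2$, this uses only that the $u_j$ are continuous. When $s\geq2$, it uses that $c_0+\varphi$ is $C^2$, so that the $u_j$ are semi-concave. Thus \eqref{fibre} has only one minimizer for almost every $x_1$, and $c_0+\varphi$ has the Monge property.

The costs $c_0+t\varphi$ and $c_0/|t|+(t/|t|)\varphi$ have the same optimal plans, so we may take $\mathcal R=\mathcal R_0\cap(-\mathcal R_0)$.
\end{proof}

\begin{rem}
Any modulus of continuity for the gradient which is weaker than Lipschitz will do. Let $\sigma$ be a concave increasing modulus with $\sigma(t)/t\to\infty$ as $t\to0$, and take $h=\eta r\sigma(r)$. Then $h^{n_1/2}/r^{n_1}\to\infty$ as $r\to0$. The gradient of $\Phi\cdot G$ has modulus at most $C\eta\sigma(r)\min(1,t/r)\le C\eta\sigma(t)$. The proof for $s<2$ therefore applies to the closure of $C^\infty(M)$ in $C^{1,\sigma}(M)$.
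\end{rem}

\begin{rem}
Choosing $G=(g_2(x_2),\dots,g_m(x_m))$ makes $\Phi\cdot G$ a sum of pair interactions. Hence the theorem also holds in the closed subspace of $\Cs$ generated by the smooth costs $\sum_{i<j}c_{ij}(x_i,x_j)$. For $s<2$ we may also let each variable play the role of $x_1$ and intersect the residual sets. If all marginals are absolutely continuous, the optimal plan is then a graph over every coordinate.
\end{rem}

\section{Differential conditions}

We first show that the exponent $2$ cannot be reached unless $n_1>\max_{j\ge2}n_j$. The next proposition extends the two-marginal result of McCann and Rifford \cite{MR} quoted in the introduction. We write $w=(x_j)_{j\neq2}$ and $c=c(w,x_2)$.

\begin{prop}\label{fail}
Assume that $n_2\geq n_j$ for all $j$. Let $\mathcal N$ be the set of $c\in C^2(M)$ for which there are distinct interior points $(a,y^0)$ and $(a,y^1)$ such that
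\begin{enumerate}
\item $D_{x_1}c(a,y^0)=D_{x_1}c(a,y^1)$;
\item for each $j\ne2$, the matrix $D^2_{x_jx_2}c$ has rank $n_j$ at both points.
\end{enumerate}
Then $\mathcal N$ is open in $C^2(M)$ and contains smooth costs. If $M_2$ has no boundary, then $\mathcal N\cap\Cs$ is dense in $\Cs$ for every $s\geq2$. Each $c\in\mathcal N$ admits absolutely continuous marginals $\mu_1,\dots,\mu_m$ for which there is no Monge solution.
\end{prop}

\begin{proof}
Let $\theta(x_2)=D_{x_1}c(a,x_2)$ and $p=\theta(y^0)=\theta(y^1)$. The map $\theta$ is a submersion at $y^0$ and $y^1$. Hence every map sufficiently close to $\theta$ in $C^1$ takes the value $p$ near each of these points, and $\mathcal N$ is open. Prescribing the $2$-jets at two points gives smooth elements of $\mathcal N$.

Suppose that $M_2$ has no boundary. Start from any smooth $c$ and any interior $a$. After a small perturbation, $\theta$ is a submersion somewhere, so by Sard's theorem its image contains a regular value $p$. The fibre $\theta^{-1}(p)$ has at least two points. Indeed, it has positive dimension if $n_2>n_1$. If $n_2=n_1$, it has even cardinality, because $\theta$ is not onto and so has degree zero modulo $2$. A further small perturbation, vanishing to first order at two points of the fibre, gives condition 2. This proves density.

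Now let $c\in\mathcal N$. Use coordinates with $a=0$, and let $W_0$ be a product of small closed balls around $0$ in the variables $x_j$, $j\neq2$. Let $O^0,O^1$ be small coordinate balls around $y^0,y^1$ with disjoint closures. Put $P=(p,0,\dots,0)$, and consider
\[
H(w,x_2)=c(w,x_2)-P\cdot w+\tfrac\Lambda2|w|^2,\qquad w\in W_0,\ x_2\in O^0\cup O^1.
\]
For large $\Lambda$, the function $H(\cdot,x_2)$ is uniformly convex, and its minimizer $W(x_2)=O(1/\Lambda)$ is interior. It satisfies $\Lambda W=P-D_wc(W,x_2)$. By the implicit function theorem $W$ is $C^1$, and differentiating the equation shows that
\[
\Lambda W\to P-D_wc(0,\cdot)\quad\text{in }C^1\quad\text{as }\Lambda\to\infty.
\]
Hence, for large $\Lambda$, each component $W_j$ is a submersion on $O^0\cup O^1$, and $W_1$ takes the value $0$ in both $O^0$ and $O^1$.

Let $\mu_2$ be normalized Lebesgue measure on $O^0\cup O^1$, and let $\gamma=(W,\mathrm{id})_\#\mu_2$. All marginals of $\gamma$ are absolutely continuous. The function $H-\min_wH$ is nonnegative and vanishes exactly on the graph of $W$. It differs from $c$ by a sum of functions of one variable each. Therefore $\gamma$ is the only optimal plan for its marginals.

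The parts of $\gamma$ over $O^0$ and over $O^1$ both have an $x_1$-marginal whose density is positive almost everywhere near $0$. If $\gamma$ were carried by a graph over $x_1$, these two marginals would be mutually singular.
\end{proof}

Together with Theorem \ref{main}, this gives the following classification.

\begin{cor}
The Monge property is generic in $\Cs$ for every $s<2$. It is generic in $C^2(M)$ if and only if $n_1>\max_{j\ge2}n_j$. If the manifolds are closed and $n_1\le\max_{j\geq2}n_j$, then the costs with the Monge property are nowhere dense in $\Cs$ for every $s\ge2$.
\end{cor}

We turn to smooth costs outside the range \eqref{exponent}. When all marginals are absolutely continuous, the second derivatives of the potentials become available, and they lead to a weaker form of twist. Write $y=(x_2,\dots,x_m)$. Derivatives are computed in charts from fixed countable atlases of the interiors of the $M_i$.

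\begin{defn}\label{second}
A cost $c\in C^2(M)$ has a \emph{second order tie} at $x_1$ if there are interior points $(x_1,y)\neq(x_1,y')$ with $D_{x_1}c(x_1,y)=D_{x_1}c(x_1,y')$, and symmetric matrices $Q_1$ and $Q_j,Q_j'$ $(j\ge2)$, such that both
\[
D^2c(x_1,y)-\operatorname{diag}(Q_1,Q_2,\dots,Q_m),\qquad
D^2c(x_1,y')-\operatorname{diag}(Q_1,Q_2',\dots,Q_m')
\]
have kernels of dimension at least $n_1$. Here the same chart is used for $x_1$ at both points. We say that $c$ is \emph{twisted to second order} if the set of such $x_1$ is null.
\end{defn}

\begin{prop}\label{secondmonge}
If $c$ is twisted to second order and all the marginals are absolutely continuous, then the optimal plan is unique and is a Monge solution.
\end{prop}

The proof bounds the dimension of the contact set by second order information, in the spirit of \cite{Plocal}. The dimension of optimal plans is also the subject of the recent preprint \cite{BF}, whose text was not available to us, and we claim no novelty for that step.

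\begin{proof}
Let $u_i$ be as in Proposition \ref{dual}, and put $V=c-\sum_iu_i\geq 0$. By Alexandrov's theorem, $u_i$ has a second order Taylor expansion at each point of a Borel set $E_i$ of full measure in the interior of $M_i$. Every optimal plan is carried by
\[
\Gamma=\{V=0\}\cap(E_1\times\dots\times E_m).
\]
At $x\in\Gamma$ we have $DV(x)=0$ and $D^2V(x)\geq0$. Expanding $V$ at $x$ gives
\begin{equation}\label{cone}
\operatorname{dist}\big(x'-x,\ker D^2V(x)\big)=o(|x'-x|)\qquad\text{as }x'\to x,\ x'\in\Gamma.
\end{equation}

Let $\Gamma_0$ be the set of $x\in\Gamma$ where this kernel has dimension less than $n_1$. Work in one product chart, and fix a countable dense family of linear subspaces of dimension $n_1-1$. By \eqref{cone}, for each $x\in\Gamma_0$ there are a subspace $Z$ in this family and $l\in\mathbb N$ such that
\[
\operatorname{dist}(x'-x,Z)\le\tfrac12|x'-x|\qquad\text{for all }x'\in\Gamma\text{ with }|x'-x|<1/l.
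\]
Any set of diameter less than $1/l$ whose points share the same $Z$ and $l$ is a Lipschitz graph over a subset of $Z$. So $\Gamma_0$ is a countable union of Lipschitz images of subsets of $\R^{n_1-1}$, and its projection to $M_1$ is null.

Two distinct points of $\Gamma\setminus\Gamma_0$ with the same first coordinate form a second order tie, the matrices $Q$ being the Hessians of the potentials. Hence, outside a null set of $x_1$, the set $\Gamma$ is a graph over $x_1$. This graph carries every optimal plan.
\end{proof}

Embed $M$ in a Euclidean space, and let $\mathcal P$ be the space of polynomials of degree at most $5$ on that space.

\begin{thm}\label{smooth}
Suppose that
\begin{equation}\label{gap}
n_1(n_1+3)>2\sum_{j\ge2}n_j(n_j+3).
\end{equation}
Then, for every $c_0\in C^3(M)$ and Lebesgue almost every $P\in\mathcal P$, the cost $c_0+P$ is twisted to second order. Costs twisted to second order are residual in $C^k(M)$ for $2\le k\le\infty$. In particular, a generic smooth cost gives a unique solution, of Monge type, for all absolutely continuous marginals.
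\end{thm}

Condition \eqref{gap} holds as soon as $n_1\ge\sqrt{2(m-1)}\,(2+\max_{j\ge2}n_j)$.

\begin{proof}
It suffices to consider one choice of charts for $x_1$, $y$ and $y'$. Let $\mathrm{Sym}$ be the space of symmetric matrices of size $\dim M$, and define
\[
J(c;x_1,y,y')=\big(D_{x_1}c(x_1,y)-D_{x_1}c(x_1,y'),\,D^2c(x_1,y),\,D^2c(x_1,y')\big),
\]
with values in $E:=\R^{n_1}\times\mathrm{Sym}^2$. A second order tie means that $J$ lies in the image of the map
\[
\Xi(S,S',Q_1,(Q_j),(Q_j'))=\big(0,\ S+\operatorname{diag}(Q_1,(Q_j)),\ S'+\operatorname{diag}(Q_1,(Q'_j))\big),
\]
where $S$ and $S'$ have kernels of dimension at least $n_1$. The symmetric matrices with kernel of dimension exactly $e$ form a submanifold of codimension $e(e+1)/2$. So the domain of $\Xi$ is a finite union of manifolds $Z$, each satisfying
\begin{equation}\label{count}
\dim E-\dim Z\ge n_1+\frac{n_1(n_1+1)}2-\sum_{j\ge2}n_j(n_j+1)>2\sum_{j\ge2}n_j .
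\end{equation}
The last inequality is \eqref{gap}.

Elements of $\mathcal P$ realize arbitrary $2$-jets at any two distinct points. Indeed, let $\ell$ be affine, equal to $1$ at the first point and to $0$ at the second. As $q$ ranges over polynomials of degree at most $2$, the product $\ell^3q$ has an arbitrary $2$-jet at the first point and zero $2$-jet at the second. Hence, for fixed $x_1$, the $C^1$ map
\[
(P,y,y',\zeta)\mapsto J(c_0+P;x_1,y,y')-\Xi(\zeta),\qquad y\neq y',\ \zeta\in Z,
\]
is a submersion. By \eqref{count}, its zero set is a $C^1$ manifold of dimension less than $\dim\mathcal P$, and so it projects to a null subset of $\mathcal P$. The set of pairs $(P,x_1)$ such that $c_0+P$ has a second order tie at $x_1$ is $\sigma$-compact. Fubini's theorem now gives the first assertion.

For the second, restrict $(x_1,y,y')$ to a compact set on which $y\ne y'$, and bound the matrices $Q$ by a constant. The points $x_1$ with a tie subject to these restrictions form a compact set, which depends upper semi-continuously on $c\in C^2$. The costs for which this set has measure less than $\varepsilon$ therefore form an open subset of $C^k(M)$. This subset is dense by the first assertion. Countably many such restrictions exhaust all ties, and intersecting over them and over rational $\varepsilon>0$ completes the proof.
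\end{proof}

\section{Perturbations of the Coulomb interaction}

In density functional theory \cite{BDG,CFK}, all $m$ marginals equal a probability density $\rho$ on $\R^k$, and the cost is $\sum_{i<j}|x_i-x_j|^{-1}$. The strictly correlated electrons ansatz \cite{Seidl,SGS} predicts an optimal plan in which the position of one electron determines all the others. It is correct for $m=2$ \cite{BDG,CFK} and for $k=1$ \cite{CDD}. It is false for some smooth $\rho$ when $m=k=3$ \cite{OAI}.

Let $\mathcal W^s$ be the closure, in the H\"older norm of order $s$, of the symmetric functions in $C_c^\infty(\R^k\times\R^k)$. For $\varphi\in\mathcal W^s$, set
\begin{equation}\label{pair}
c_\varphi(x_1,\dots,x_m)=\sum_{i<j}\Big(\frac1{|x_i-x_j|}+\varphi(x_i,x_j)\Big).
\end{equation}
Since $c_\varphi$ is symmetric, uniqueness can only be expected among symmetric plans.

\begin{thm}\label{coulomb}
Let $k\geq1$ and $0\le s<2$. For every $\varphi$ in a residual subset of $\mathcal W^s$, the following holds for all $m\ge2$ and all absolutely continuous probability measures $\rho$ on $\R^k$. The cost \eqref{pair}, with all marginals equal to $\rho$, has exactly one symmetric optimal plan. This plan is the symmetrization of an optimal plan
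\[
(\mathrm{id},T,T^2,\dots,T^{m-1})_\#\rho ,
\]
where $T$ is a Borel map with $T_\#\rho=\rho$ and $T^m=\mathrm{id}$ $\rho$-almost everywhere.
\end{thm}

We stress that the perturbations are general symmetric functions of two points. No claim is made about translation invariant ones.

The proof is a localized version of that of Theorem \ref{main}. For $m\geq2$, $l\in\mathbb N$ and an axis-parallel cube $K\subset\R^k$ with rational vertices, let $Y=Y_{m,K,l}$ be the compact set of $y=(x_2,\dots,x_m)$ with
\[
|x_j|\le l,\qquad\operatorname{dist}(x_j,K)\ge1/l,\qquad|x_i-x_j|\ge1/l\quad(2\le i<j\le m).
\]
We ignore the choices for which $Y$ is empty. Write $\hat\varphi(x_1,y)=\sum_{j\geq2}\varphi(x_1,x_j)$.

\begin{lem}\label{orbit}
For every $\varphi$ in a residual subset of $\mathcal W^s$, the following holds for all $m,K,l,\Lambda$ and all $f\in\mathcal S_\Lambda(K\times Y)$. For almost every $x_1\in K$, the minimizers of $(f+\hat\varphi)(x_1,\cdot)$ on $Y$ are permutations of one another.
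\end{lem}

\begin{proof}
Fix $m,K,l$. Let $g\in C_c^\infty(\R^k;\R^d)$ agree, on $\{|x|\le l\}$, with a positive multiple of the vector of all monomials of degree at most $m-1$. Choose the multiple so small that $G(y):=\sum_{j\geq2}g(x_j)$ maps $Y$ into $[-1,1]^d$.

If $G(y)=G(y')$, then $y'$ is a permutation of $y$. To see this, take a linear functional that is injective on the finite set of points occurring in $y$ or $y'$. Its values on the entries of $y$ and of $y'$ have the same first $m-1$ power sums. By Newton's identities, they agree up to order.

Let $\mathcal O$ be the set of $\varphi$ for which some $\delta>0$ satisfies
\[
|F_{\varepsilon,\delta}(f+\hat\varphi)|\le\varepsilon\qquad\text{for all }f\in\mathcal S_\Lambda(K\times Y).
\]
It is open by \eqref{stable}. Given a symmetric $\varphi_0\in C_c^\infty$, the family $\mathcal S_\Lambda(K\times Y)+\hat\varphi_0$ has order $k/2$ by (a). Apply Lemma \ref{tilt} to it with $h=\eta r^s$ and $r$ small, which is allowed because $s<2$. Then set
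\[
\varphi(x,x')=\varphi_0(x,x')+\Phi(x)\cdot g(x')+\Phi(x')\cdot g(x).
\]
This function is symmetric, and $\|\varphi-\varphi_0\|_{C^s}\le C\eta$. Since $\Phi$ vanishes outside $K$, we have $\hat\varphi=\hat\varphi_0+\Phi\cdot G$ on $K\times Y$. Hence $\varphi\in\mathcal O$, and $\mathcal O$ is dense.

Intersect these sets over all $m,K,l$, all integers $\Lambda$ and $\varepsilon=1/2,1/3,\dots$. As in the proof of Theorem \ref{main}, for $\varphi$ in the intersection and almost every $x_1$, the function $G$ is constant on the set of minimizers.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{coulomb}]
Let $\varphi$ be as in Lemma \ref{orbit}. We first check that the minimal cost is finite. Cut $\R^k$ by parallel hyperplanes into $2m$ consecutive slabs of equal $\rho$-measure. Take the product of the normalized restrictions of $\rho$ to the odd slabs, and the corresponding product for the even slabs. Averaging and symmetrizing gives a plan on which $c_\varphi$ is bounded.

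Since $c_\varphi$ is lower semi-continuous and bounded below, optimal plans exist. Averaging over permutations gives a symmetric one. Let $\gamma$ be any symmetric optimal plan, and let $\gamma_{x_1}$ be its conditional measures given $x_1$. The plan $\gamma$ is carried by configurations of distinct points.

The restriction of $\gamma$ to $K\times Y_{m,K,l}$ is optimal among couplings of its own $x_1$-marginal and $y$-marginal. Otherwise we could replace it by a cheaper coupling without changing any of the $m$ marginals of $\gamma$. The cost is continuous on this compact set, so two-marginal duality applies. Absorbing the terms that depend only on $y$, we obtain $U\in C(Y)$ such that, for $\gamma$-almost every $(x_1,y)\in K\times Y$, the point $y$ minimizes $(f+\hat\varphi)(x_1,\cdot)$, where
\[
f(x_1,y)=\sum_{j\geq2}\frac1{|x_1-x_j|}-U(y).
\]
This $f$ belongs to some $\mathcal S_\Lambda(K\times Y)$. By Lemma \ref{orbit}, for $\rho$-almost every $x_1$ and all $K\ni x_1$ and $l$, the restriction of $\gamma_{x_1}$ to $Y_{m,K,l}$ is carried by a single permutation orbit.

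Let $K$ decrease to $\{x_1\}$ and let $l\to\infty$. The sets $Y_{m,K,l}$ increase to the set of all $y$ whose entries are distinct and different from $x_1$. So $\gamma_{x_1}$ is carried by one orbit, and by symmetry it is uniform on that orbit. Applying this to the average of two symmetric optimal plans shows that their orbits agree for $\rho$-almost every $x_1$. This proves uniqueness.

Let $S(x_1)$ be the $m$-point set formed by $x_1$ and the entries of any point of its orbit. If $(X_1,\dots,X_m)$ has law $\gamma$, then by symmetry $S(X_i)=\{X_1,\dots,X_m\}$ for every $i$, almost surely. Define $T(x)$ as the successor of $x$ in the lexicographic order of $S(x)$, with the last point followed by the first. This defines a Borel map outside a $\rho$-null set, and almost surely it permutes $\{X_1,\dots,X_m\}$ cyclically. In particular $T^m=\mathrm{id}$ $\rho$-almost everywhere.

Conditionally on the set $\{X_1,\dots,X_m\}$, the point $X_1$ is uniformly distributed in it, and hence so is $T(X_1)$. Thus $T_\#\rho=\rho$. Finally, $(X_1,T(X_1),\dots,T^{m-1}(X_1))$ is a permutation of $(X_1,\dots,X_m)$. Its law is therefore an optimal plan whose symmetrization is $\gamma$.
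\end{proof}

\end{document}
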